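\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.4em}{0.7em}\medskip}

\begin{document}

\title{Spacing of minimal energy points at the critical Riesz exponent:
ends, corners and junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study $N$ points minimizing the Riesz energy with the
critical exponent $s=d$ on a $d$-dimensional set; Coulomb charges on a
wire in $\R^3$ are the basic example. For a class of sets including
manifolds, Lipschitz domains, polyhedra and networks we find the order of
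the spacing near every point. This decides whether the logarithm in the
known separation bound $c(N\ln N)^{-1/d}$ is needed. It can be dropped on
a closed manifold, but in the presence of a smooth boundary the true
order is $(N\sqrt{\ln N})^{-1/d}$, and at a corner the power of $\ln N$
is set by the solid angle. We also find the asymptotic positions of the
charges near the ends of a needle.}
\end{quote}

\section{Introduction}\label{s:intro}

The arrangement of repelling particles confined to a compact set
$A\subset\R^p$ has been studied since the time of Thomson. The standard
model is a configuration $X=\{x_1,\dots,x_N\}\subset A$ which minimizes
the Riesz energy
$$
E_s(X)=\sum_{i\ne j}|x_i-x_j|^{-s}\,;
$$
the survey \cite{BG} and the monograph \cite{BHS19} describe the subject.
The two basic local characteristics of $X$ are its separation and its
covering radius,
$$
q(X):=\min_{i\neq j}|x_i-x_j|\,,\qquad
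h(X):=\max_{z\in A}\,\min_i|z-x_i|\,.
$$
If $A$ has dimension $d$, the best possible order of both is $N^{-1/d}$.

For $s>d$ the minimizers attain this order on every Ahlfors regular set,
regardless of boundaries and corners \cite{KS,HS,HSW}. For $d-2<s<d$
optimal separation is known on the sphere \cite{Da,KSS,DS}, with
extensions to other sets in \cite{HRSV}. Less is known at the critical
exponent $s=d$, which includes Coulomb charges on a curve in $\R^3$. The
points become uniformly distributed \cite{GS,MMRS,HS}, but the available
separation estimate is
\begin{equation}\label{old}
q(X)\ge c\,(N\ln N)^{-1/d}\,,
\end{equation}
see \cite{KS} for the sphere, \cite{MMRS} for curves and \cite{HS,BHS08}
for general sets. As far as we know, the literature does not determine
the true order of $q(X)$ or $h(X)$ even for a line segment. That case is
the discrete form of the conducting needle problem, which asks how much
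charge gathers at the ends of a thin wire \cite{GL,Ja}.

In this paper we determine these orders. Let $\Theta(z,r)$ be the measure
of the part of $A$ within distance $r$ of $z$, divided by the volume of a
flat $d$-dimensional ball of radius $r$. We show that the spacing
$\delta=\delta(z)$ of the points near any $z\in A$ obeys the law
$$
N\delta^d\asymp\exp\bigg(\int_\delta^1
\frac{\Theta(z,r)-1}{1+\ln(r/\delta)}\,\frac{\D r}{r}\bigg)\,,
$$
with constants independent of $z$ and $N$; see Theorem~\ref{t:spacing}.
For manifolds, polyhedra and networks of arcs it gives
$$
q(X)\asymp N^{-1/d}(\ln N)^{(\vartheta_--1)/d}\,,\qquad
h(X)\asymp N^{-1/d}(\ln N)^{(\vartheta_+-1)/d}\,,
$$
where $\vartheta_-$ and $\vartheta_+$ are the smallest and the largest
value of $\Theta(z,0+)$. Thus the ratio $h/q$ stays bounded on a closed
manifold, while a boundary, a convex corner or a junction of three wires
makes it diverge, in contrast to the case $s>d$. On the needle $[0,1]$ we
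obtain the leading constant too: the $k$-th charge lies asymptotically at
$(k/N)\sqrt{\ln k/\ln N}$.

The starting idea is taken from the work of Exner and Kondej \cite{EK} on
singular interactions supported by curves in $\R^3$; see also \cite{BT}.
There the potential of a line density is split into the value of the
density times the logarithm of a cut-off length, and a finite nonlocal
remainder. On a short piece of the curve the local logarithmic terms
prevail, so that a hiatus of length $\epsilon$ has an effect of order
$\epsilon\ln\epsilon$. We prove such a splitting for point charges in a
ball of an arbitrary radius, with the distance between the charges as the
cut-off. Varying the radius then gives an ordinary differential equation
for the density, which we follow down to the microscopic scale.

Some other ingredients also have precedents. Averaging the potential
outside small holes around the charges, and bounding the energy from
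below by positive definiteness, are used globally in \cite{KS,BrHS}.
Descent through the scales is familiar from the Coulomb gas \cite{RS}.
The square root of a logarithm appears in two related linear problems,
the harmonic measure of the tip of a segment in $\mathbb{Z}^3$
\cite[Sec.~2.4]{La} and the boundary behavior for the logarithmic
Laplacian \cite{HLS}. Our proofs do not rely on any of these results.

\section{Preliminaries}\label{s:prelim}

Let $A\subset\R^p$ be a nonempty compact set. Since the energy is
homogeneous, we may assume that $\operatorname{diam}A\le1$. Let $\sigma$
be the $d$-dimensional Hausdorff measure restricted to $A$, let $B(x,r)$
be the closed ball, and put
$$
\Theta(x,r):=\frac{\sigma(B(x,r))}{\beta_d\,r^d}\,,\qquad
\beta_d:=\frac{\pi^{d/2}}{\Gamma(1+d/2)}\,.
$$
We require $A$ to be nearly flat away from a thin singular set. More
precisely, we suppose that there are a closed set $\Sigma\subset A$,
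possibly empty, and constants $C_0\ge1$, $\alpha\in(0,1]$ such that for
all $x\in A$ and $0<r\le R\le1$
\begin{description}
\item{(a1)} $\;C_0^{-1}\le\Theta(x,r)\le C_0$,
\item{(a2)} $\;\sigma\big(\{y\in B(x,R):\dist(y,\Sigma)<r\}\big)
\le C_0(r/R)^\alpha R^d$,
\item{(a3)} $\;|\Theta(x,r)-1|\le C_0(r/R)^\alpha$ whenever
$\dist(x,\Sigma)\ge R$.
\end{description}
These assumptions are in force unless stated otherwise. The upper bound
in (a1) extends to all $r>0$, and therefore so does (a3). Moreover,
$\sigma(B(x,r))\le Cr^d$ for all $x\in\R^p$ and $r>0$. The closure of a
bounded Lipschitz domain in $\R^d$ is an example, with $\Sigma$ its
boundary and $\alpha=1$.

To express the results through powers of $\ln N$ we will use two further
conditions:
\begin{description}
\item{(b1)} there is a function $\vartheta$ on $A$ with finitely many
values such that $\int_0^1|\Theta(x,r)-\vartheta(x)|\,\D r/r<\infty$ for
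each $x\in A$,
\item{(b2)} with $\vartheta_-:=\min\vartheta$ and
$\vartheta_+:=\max\vartheta$,
$$
\sup_{x\in A}\int_0^1\dist\big(\Theta(x,r),[\vartheta_-,\vartheta_+]\big)
\,\frac{\D r}{r}<\infty\,.
$$
\end{description}
The following examples are verified in Section~\ref{s:app}.

\begin{proposition}\label{p:examples}
Conditions {\rm(a1)--(a3), (b1), (b2)} hold if $A$ is
\begin{description}
\item{\rm(i)} a compact $d$-dimensional $C^2$ submanifold, with or
without boundary; then $\vartheta=\frac12$ on the boundary and
$\vartheta=1$ elsewhere;
\item{\rm(ii)} a network, that is, a finite union of $C^2$ arcs meeting
only at their endpoints and at nonzero angles; then $d=1$,
$\vartheta=k/2$ at a vertex of degree $k$, and $\vartheta=1$ elsewhere;
\item{\rm(iii)} a finite simplicial complex of pure dimension $d$; then
$\vartheta(x)$ is the total solid angle of $A$ at $x$ divided by that of
$\R^d$.
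\end{description}
\end{proposition}

We will need only a part of the minimizing property. For distinct points
$x_1,\dots,x_N\in A$, $N\ge2$, put $\mu:=\sum_j\delta_{x_j}$ and
$$
U(x):=\frac1{d\beta_d}\sum_j|x-x_j|^{-d}\,,\qquad
U_i(x):=\frac1{d\beta_d}\sum_{j\ne i}|x-x_j|^{-d}\,.
$$
We call $X$ \emph{stable} if each $x_i$ minimizes $U_i$ over $A$. Every
minimizer of $E_d$ is stable. From now on $X$ is a stable configuration
and $\lambda:=\max_iU_i(x_i)$. Since $U\ge U_i$, we have
\begin{equation}\label{stable}
U_i(x_i)\le\lambda\le U(x)\qquad\text{for all $i$ and all }x\in A\,.
\end{equation}
The \emph{spacing} $\delta(z)$ at $z\in A$ is the least $r$ for which
$B(z,r)$ contains two points of $X$. In particular, $\delta(x_i)$ is the
distance from $x_i$ to its nearest neighbor.

Positive constants $c,C$, and those implicit in $\Oo$ and in the
two-sided estimate $\asymp$, depend only on $A$ and $d$ unless we say
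otherwise. We write $\eta(\varphi):=\int\varphi\,\D\eta$ for a measure
$\eta$.

\section{The potential and its regularization}\label{s:potential}

\subsection{Decomposition into scales}

Put $w(x):=\e^{-\pi|x|^2}$, and for finite real measures $\eta,\zeta$
define
$$
W_r\eta(x):=r^{-d}\int w\Big(\frac{x-y}r\Big)\,\D\eta(y)\,,\qquad
\langle\eta,\zeta\rangle_r:=\int W_r\eta\;\D\zeta\,.
$$
The form $\langle\cdot,\cdot\rangle_r$ is symmetric and positive
semidefinite, because $w$ has a positive Fourier transform. The identity
$\int_0^\infty r^{-d-1}w(x/r)\,\D r=(d\beta_d)^{-1}|x|^{-d}$ shows that
$U=V_0$, where
$$
V_R:=\int_R^\infty W_r\mu\,\frac{\D r}r
$$
is the potential regularized at the length $R$. The contribution of $x_i$
to $V_R(x_i)$ equals $R^{-d}/d$.

The Gaussian counterpart of $\Theta$ is
\begin{equation}\label{theta}
\theta(x,r):=W_r\sigma(x)=\int_0^\infty\Theta(x,rt)\,P(\D t)\,,
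\end{equation}
where $P(\D t):=2\pi\beta_dt^{d+1}\e^{-\pi t^2}\D t$ is a probability
measure. Thus (a1) and (a3) give, for $x\in A$ and $0<r\le R\le1$,
\begin{gather}
0<\theta_-\le\theta(x,r)\le\theta_+<\infty\,,\label{theta1}\\
|\theta(x,r)-1|\le C(r/R)^\alpha\quad\text{if }\dist(x,\Sigma)\ge R\,,
\label{theta2}
\end{gather}
with constants $\theta_\pm$ depending only on $A$ and $d$.

Fix now $z\in A$; all estimates will be uniform in $z$, and we mostly
omit it from the notation. We count the points near $z$ in two ways,
$$
n(R):=\sum_jw\Big(\frac{x_j-z}R\Big)\,,\qquad
n^*(R):=\sum_j\Big(1+\frac{|x_j-z|}R\Big)^{-d-1}.
$$
Both functions are continuous. The first one is strictly increasing, with
$n(0+)\le1$ and $\e^{-\pi}N\le n(1)\le N$. Our main quantities are
$$
\ell(R):=\frac1d\ln n(R)\,,\qquad
\rho(R):=\frac{n(R)}{R^d\,\theta(z,R)}\,,\qquad
u(R):=\lambda-V_R(z)\,.
$$
Here $\rho(R)$ is the mean density of the points with respect to $\sigma$
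at the scale $R$. Directly from the definitions,
\begin{equation}\label{ode}
R\,u'(R)=\theta(z,R)\,\rho(R)\,.
\end{equation}
The role of $n^*$ is to control the variation of $V_R$. The gradient of
$\int_1^\infty r^{-d-1}w(x/r)\,\D r$ is $\Oo((1+|x|)^{-d-1})$, and
$1+|y|\le(1+|x|)(1+|x-y|)$. Scaling and integrating along a segment, we
get
\begin{equation}\label{far}
|V_R(x)-V_R(z)|\le C\,\frac{n^*(R)}{R^d}
\Big(1+\frac{|x-z|}R\Big)^{d+2}.
\end{equation}

\subsection{The local balance}

To close equation (\ref{ode}) we need a second relation between $u$ and
$\rho$. The next lemma says that the scales below $R$ contribute to the
potential the local density times a logarithm. We say that $\varphi$ is
an \emph{$\ell$-test function} if it is supported in $B(0,2)$, satisfies
$|\varphi|\le1$, and has Lipschitz constant at most $\ell$.

\begin{lemma}\label{l:balance}
For every $\Lambda\ge1$ there are $\ell_\Lambda$ and $C_\Lambda$,
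depending only on $A$, $d$ and $\Lambda$, with the following property.
If $R\le1$, $\ell:=\ell(R)\ge\ell_\Lambda$ and $n^*(R)\le\Lambda n(R)$,
then
\begin{equation}\label{balance}
|u(R)-\rho(R)\,\ell|\le C_\Lambda\,\rho(R)\ln\ell\,,
\end{equation}
and every $\ell$-test function $\varphi$ satisfies
\begin{equation}\label{test}
\bigg|\int\varphi\Big(\frac{x-z}R\Big)
\big(\D\mu(x)-\rho(R)\,\D\sigma(x)\big)\bigg|
\le C_\Lambda\,n(R)\,\frac{\ln\ell}\ell\,.
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may depend on $\Lambda$, and $\ell$ is large.
The map $x\mapsto(x-z)/R$ multiplies $u$ and $\rho$ by $R^d$. It
preserves (a1)--(a3), (\ref{stable}), (\ref{theta1}), (\ref{theta2}) and
the bound $\sigma(B(x,r))\le Cr^d$ for all $r$. The restriction on the
diameter will not be needed, so we may take $z=0$ and $R=1$. Then
$$
n=\mu(w)=\e^{d\ell}\,,\qquad\rho=\frac n{\sigma(w)}\asymp n\,,\qquad
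\int\e^{-|x|}\,\D\mu\le Cn^*\le Cn\,.
$$

\emph{Step 1: auxiliary estimates.} Put
$$
\epsilon:=\ell^{-1/\alpha}\le\ell^{-1}\,,\qquad
A':=\{x\in A:\dist(x,\Sigma)\ge2\epsilon\}\,.
$$
Cover $A$ by the unit balls centered at a maximal $1$-separated subset
$\{y_k\}$. By (a1) we have
$\sum_k\e^{-|y_k|}\le C\int\e^{-|x|}\D\sigma\le C$, so (a2) gives
\begin{equation}\label{thin}
\int_{A\setminus A'}\e^{-|x|}\,\D\sigma\le C\epsilon^\alpha=C/\ell\,.
\end{equation}
By (\ref{theta2}),
\begin{equation}\label{flat}
\theta(x,r)=1+\Oo(1/\ell)\qquad\text{if }x\in A,\;\;
\dist(x,\Sigma)\ge\epsilon,\;\;r\le\epsilon^2 .
\end{equation}
Let $g:=1+K\mathbf 1_{A\setminus A'}$ with $K:=\e^\pi C_0/\beta_d$. We
claim that for all $x\in A$ and $r\le\epsilon^2$
\begin{equation}\label{barriers}
W_r(\mathbf 1_{A'}\sigma)(x)\le1+C/\ell\,,\qquad
W_r(g\sigma)(x)\ge1-C/\ell\,.
\end{equation}
If $\dist(x,\Sigma)\ge\epsilon$, both follow from (\ref{flat}). Otherwise
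$A'$ is at a distance greater than $\epsilon\ge r/\epsilon$ from $x$.
Then the first quantity is at most $C\e^{-\pi/(2\epsilon^2)}\le1$. The
second one is at least $K\e^{-\pi}r^{-d}\sigma(B(x,r))\ge1$, since
$B(x,r)$ misses $A'$.

Call a Lipschitz function $\psi$ \emph{admissible} if
$0\le\psi(x)\le10\,\e^{-|x|}$ and
$|\nabla\psi(x)|\le10\,\ell\,\e^{-|x|}$. The functions $w$, $w^{1/2}$
and $w\pm\e^{-4\pi}\varphi$, where $\varphi$ is an $\ell$-test function,
are admissible. Any admissible $\psi$ satisfies
$|\psi(x)-\psi(y)|\le10\,\ell\,|x-y|\,\e^{|x-y|}\e^{-|x|}$. Since
$\ell\epsilon^2\le1/\ell$, it follows that
\begin{equation}\label{commute}
W_r(\psi v\sigma)(x)=\psi(x)\,W_r(v\sigma)(x)+\Oo(\e^{-|x|}/\ell)\,,
\qquad r\le\epsilon^2,
\end{equation}
for each of the functions $v=1,\ \mathbf 1_{A'},\ g$. Finally, for all
$r\le1$ we have $W_r(\psi\sigma)(x)\le C\e^{-|x|}$, and hence
\begin{equation}\label{crude}
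\langle\mu,\psi\sigma\rangle_r\le Cn\,.
\end{equation}

\emph{Step 2: the upper bound on $u$.} We cut a hiatus of radius
$b:=(n\ell)^{-1/d}$ around each point and put
$Y:=A'\setminus\bigcup_jB(x_j,b)$. Note that $b<\epsilon^2$ for large
$\ell$. By (\ref{thin}),
\begin{equation}\label{holes}
\int_{A\setminus Y}\e^{-|x|}\,\D\sigma\le\frac C\ell
+Cb^d\sum_j\e^{-|x_j|}\le\frac C\ell\,.
\end{equation}
If $r\le b\le|y|$, then $|y|^2/r^2\ge|y|^2/b^2+b^2/r^2-1$. Therefore
$\int_0^bW_r\mu\,\D r/r\le CW_b\mu$ on $Y$. Together with (\ref{stable})
and (\ref{far}) this gives, for $x\in Y$,
$$
u\le U(x)-V_1(0)\le\int_b^1W_r\mu(x)\,\frac{\D r}r+CW_b\mu(x)
+Cn(1+|x|)^{d+2}.
$$
Integrate this inequality over $Y$ against $\psi\,\D\sigma$, with $\psi$
admissible. By (\ref{crude}) the last two terms contribute at most $Cn$,
and the range $\epsilon^2\le r\le1$ contributes at most $Cn\ln\ell$. For
$b\le r\le\epsilon^2$ we use (\ref{commute}) and (\ref{barriers}) to get
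$$
\int_Y\psi\,W_r\mu\,\D\sigma\le\int W_r(\psi\mathbf 1_{A'}\sigma)\,\D\mu
\le\mu(\psi)+Cn/\ell\,.
$$
As $\ln(\epsilon^2/b)=\ell+\Oo(\ln\ell)$, we find
$u\,\sigma(\psi\mathbf 1_Y)\le\ell\,\mu(\psi)+Cn\ln\ell$. Choosing
$\psi=w$ and using (\ref{holes}), we see first that $u\le Cn\ell$. Then
$u\,\sigma(\psi\mathbf 1_{A\setminus Y})\le Cn$ by (\ref{holes}) again,
and so
\begin{equation}\label{upper}
u\,\sigma(\psi)\le\ell\,\mu(\psi)+Cn\ln\ell
\qquad\text{for all admissible }\psi\,.
\end{equation}

\emph{Step 3: the lower bound on $u$.} Put $a:=n^{-1/d}=\e^{-\ell}$,
which is less than $\epsilon^2$ for large $\ell$. By (\ref{stable}) we
have $\lambda\ge V_a(x_i)-n/d$. In view of (\ref{far}),
$$
u\ge\int_a^{\epsilon^2}W_r\mu(x_i)\,\frac{\D r}r-Cn(1+|x_i|)^{d+2}.
$$
We multiply by $w(x_i)$ and sum over $i$. With $f:=w^{1/2}$ the result is
\begin{equation}\label{summed}
n\,u\ge\int_a^{\epsilon^2}\langle\mu,f^2\mu\rangle_r\,\frac{\D r}r-Cn^2 .
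\end{equation}
The inequality $f(x)^2+f(y)^2\ge2f(x)f(y)$, followed by positive
semidefiniteness, yields
\begin{equation}\label{square}
\langle\mu,f^2\mu\rangle_r\ge\langle f\mu,f\mu\rangle_r
\ge2\rho\,\langle fg\sigma,f\mu\rangle_r
-\rho^2\langle fg\sigma,fg\sigma\rangle_r\,.
\end{equation}
Let $r\le\epsilon^2$. By (\ref{commute}) and (\ref{barriers}) we have
$\langle fg\sigma,f\mu\rangle_r\ge n-Cn/\ell$. Since $W_r\sigma$ is
bounded, (\ref{thin}) shows that replacing $g$ by $1$ changes
$\langle fg\sigma,fg\sigma\rangle_r$ by $\Oo(1/\ell)$. Using
(\ref{commute}), (\ref{flat}) and (\ref{thin}) we therefore get
$$
\langle fg\sigma,fg\sigma\rangle_r
=\int w(x)\,\theta(x,r)\,\D\sigma(x)+\Oo(1/\ell)=\sigma(w)+\Oo(1/\ell)\,.
$$
As $\rho\,\sigma(w)=n$, the right-hand side of (\ref{square}) is at least
$\rho n-Cn^2/\ell$. We insert this in (\ref{summed}) and use
$\ln(\epsilon^2/a)=\ell-\frac2\alpha\ln\ell$ to obtain
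\begin{equation}\label{lower}
u\ge\rho\,\ell-Cn\ln\ell\,.
\end{equation}

\emph{Step 4: conclusion.} Inequality (\ref{upper}) with $\psi=w$ and
inequality (\ref{lower}) prove (\ref{balance}). In particular,
$u\,\sigma(w)=\ell\,\mu(w)+\Oo(n\ln\ell)$. Subtracting this from
(\ref{upper}) with $\psi=w\pm\e^{-4\pi}\varphi$, we get
$|u\,\sigma(\varphi)-\ell\,\mu(\varphi)|\le Cn\ln\ell$. Now
(\ref{test}) follows from (\ref{balance}).
\end{proof}

\section{Regularity of the counting function}\label{s:regularity}

Lemma~\ref{l:balance} assumes that the points near $z$ are not
outweighed by those farther away. We now show that this holds
automatically as long as $n(R)$ exceeds a fixed number.

\begin{lemma}\label{l:doubling}
There are $\Lambda$ and $n_0$, depending only on $A$ and $d$, such that
the hypotheses of Lemma~\ref{l:balance} hold whenever $z\in A$, $R\le1$
and $n(R)\ge n_0$. For such $R$ we also have
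\begin{equation}\label{rough}
\tfrac12\,\rho(R)\,\ell(R)\le u(R)\le2\,\rho(R)\,\ell(R)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda\ge\e^\pi$ be arbitrary for the moment. Choose
$n_0\ge\max(4,\e^{3d})$ so large that every $\ell\ge d^{-1}\ln n_0$
satisfies $\ell\ge\ell_\Lambda$, $\ell\ge4\theta_+$ and
$C_\Lambda\ln\ell\le\ell/2$. Suppose that $n(R)\ge n_0$ and that
\begin{equation}\label{hyp}
n^*(r)\le\Lambda\,n(r)\qquad\text{for all }r\in[R,1]\,.
\end{equation}
Then (\ref{rough}) holds on $[R,1]$, and (\ref{ode}) gives
$ru'(r)/u(r)\le2\theta_+/\ell(r)\le\frac12$ there. Hence
$u(r)\le(r/R)^{1/2}u(R)$. Since $\ell$ is increasing, (\ref{rough})
implies $\rho(r)\le4(r/R)^{1/2}\rho(R)$. By (\ref{theta1}), and because
$n(r)\le N\le\e^\pi n(1)$ for $r>1$, we conclude that
$$
n(r)\le4\e^\pi\frac{\theta_+}{\theta_-}\Big(\frac rR\Big)^{d+1/2}n(R)
\qquad\text{for all }r\ge R\,.
$$
The $j$-th term of $n(r)$ is at least $\e^{-\pi}$ when
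$r\ge R+|x_j-z|$. Consequently,
$$
n^*(R)\le(d+1)\,\e^\pi\int_R^\infty\Big(\frac Rr\Big)^{d+1}n(r)\,
\frac{\D r}r\le C_1n(R)\,,
$$
where $C_1:=8(d+1)\e^{2\pi}\theta_+/\theta_-$ does not depend on
$\Lambda$.

Now fix $\Lambda:=2C_1$ and the corresponding $n_0$. Condition
(\ref{hyp}) holds for $R=1$, because $n^*(1)\le N\le\e^\pi n(1)$. In the
interval $\{R\le1:n(R)\ge n_0\}$, the set of $R$ satisfying (\ref{hyp})
is closed by continuity. It is also open, since at each of its points we
have proved the better bound $n^*(R)\le\frac12\Lambda n(R)$. It is
therefore the whole interval.
\end{proof}

We keep $\Lambda$ and $n_0$ fixed from now on. The next lemma shows that
$\ell(r)$ is nearly a linear function of $\ln r$.

\begin{lemma}\label{l:linear}
Suppose that $R\le1$ and $n(R)\ge n_0$, and put
$L(r):=\ell(R)+\ln(r/R)$. Then for $r\in[R,1]$
\begin{equation}\label{linear}
\ell(r)\asymp L(r)\,,\qquad\ell(r)=L(r)+\Oo(\ln L(r))\,.
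\end{equation}
\end{lemma}

\begin{proof}
By (\ref{rough}) and (\ref{theta1}) we have $n(r)\asymp r^du(r)/\ell(r)$.
Taking logarithms at $r$ and at $R$ and subtracting, we get
\begin{equation}\label{logs}
d\,\big(\ell(r)-L(r)\big)=\ln\frac{u(r)}{u(R)}
-\ln\frac{\ell(r)}{\ell(R)}+\Oo(1)\,.
\end{equation}
Both logarithms are nonnegative, and $\ell(r)\ge3$. Dropping the first
logarithm gives $L(r)\le C\ell(r)$. Then (\ref{ode}) and (\ref{rough})
give $ru'(r)/u(r)\le C/L(r)$, so the first logarithm is $\Oo(\ln L(r))$.
It follows from (\ref{logs}) that $\ell(r)\le CL(r)$, so the second
logarithm is $\Oo(\ln L(r))$ as well.
\end{proof}

If $N\ge\e^\pi n_0$, there is a unique $R_0=R_0(z)\in(0,1]$ with
$n(R_0)=n_0$. This is the scale at which the argument stops, and it
turns out to be the spacing.

\begin{lemma}\label{l:stop}
For $N\ge\e^\pi n_0$ we have $\delta(z)\asymp R_0(z)$.
\end{lemma}

\begin{proof}
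Choose $M$ so that $\e^{-\pi t^2}\le(2\Lambda)^{-1}(1+t)^{-d-1}$ for
$t\ge M$. The points outside $B(z,MR_0)$ contribute at most
$n^*(R_0)/(2\Lambda)\le n_0/2$ to $n(R_0)$. Hence this ball contains at
least $n_0/2\ge2$ points, and $\delta(z)\le MR_0$.

For the converse we may assume that $\delta(z)\le R_0$. Let $x_i\ne x_j$
belong to $B(z,\delta(z))$. We estimate $U_i(x_i)$ from below, keeping
only the term with $x_j$ at the scales $r<R_0$. This gives
$$
\lambda\ge U_i(x_i)\ge\frac{|x_i-x_j|^{-d}}{d\beta_d}+V_{R_0}(x_i)
-\frac2d\,R_0^{-d}\,.
$$
By (\ref{far}) and Lemma~\ref{l:doubling},
$\lambda-V_{R_0}(x_i)\le u(R_0)+CR_0^{-d}\le CR_0^{-d}$. Thus
$2\delta(z)\ge|x_i-x_j|\ge cR_0$.
\end{proof}

\section{The density and the spacing}\label{s:main}

We can now integrate equation (\ref{ode}). The first outcome is an
asymptotic formula for the density, valid in every ball that contains
many points.

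\begin{theorem}\label{t:density}
Let $A$ satisfy {\rm(a1)--(a3)} and let $X$ be stable. Let $z\in A$ and
$R\le1$ be such that $n(R)\ge n_0$, and put $\ell:=d^{-1}\ln n(R)$. Then
{\rm(\ref{test})} holds for all $\ell$-test functions, and
\begin{equation}\label{density}
\rho(R)=\frac N{\sigma(A)}\,\exp\bigg(\int_R^1
\frac{1-\Theta(z,r)}{\ell+\ln(r/R)}\,\frac{\D r}r
+\Oo\Big(\frac{\ln\ell}\ell\Big)\bigg)\,.
\end{equation}
\end{theorem}

\begin{proof}
The first claim follows from Lemmas~\ref{l:balance} and
\ref{l:doubling}. By (\ref{balance}), (\ref{rough}) and (\ref{linear}),
on $[R,1]$ we have $u/\rho\asymp L$ and $u/\rho=L+\Oo(\ln L)$. Combining
this with (\ref{ode}) we obtain
$$
\ln u=\ln\rho+\ln L+\Oo\Big(\frac{\ln L}L\Big)\,,\qquad
\frac{ru'}u=\frac{\theta(z,r)}L+\Oo\Big(\frac{\ln L}{L^2}\Big)\,.
$$
We integrate the second relation with respect to $\D r/r=\D L$ and use
the first one at both endpoints. As $L\ge\ell\ge3$, all the errors are
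$\Oo(\ln\ell/\ell)$, and
\begin{equation}\label{integrated}
\ln\frac{\rho(R)}{\rho(1)}=\int_R^1\frac{1-\theta(z,r)}{L(r)}\,
\frac{\D r}r+\Oo\Big(\frac{\ln\ell}\ell\Big)\,.
\end{equation}
Next apply (\ref{test}) at the radius $1$, with $\varphi=1$ on $B(0,1)$.
This gives $|N-\rho(1)\sigma(A)|\le CN\ln\ell/\ell$. Since
$\rho(1)\asymp N$, we may replace $\rho(1)$ by $N/\sigma(A)$ in
(\ref{integrated}).

It remains to replace $\theta$ by $\Theta$. Let $F(v):=1/L(\e^v)$ for
$v\in[\ln R,0]$ and $F(v):=0$ otherwise. The total variation of $F$ is at
most $2/\ell$. By (\ref{theta}), the replacement changes the integral by
at most
$$
C_0\int_0^\infty\!\int_\R|F(v-\ln t)-F(v)|\,\D v\,P(\D t)
\le\frac{2C_0}\ell\int_0^\infty|\ln t|\,P(\D t)\le\frac C\ell\,,
$$
which proves (\ref{density}).
\end{proof}

At the last scale this formula becomes our main result.

\begin{theorem}\label{t:spacing}
Let $A$ satisfy {\rm(a1)--(a3)}. For every $N\ge2$, every stable
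$N$-point configuration, in particular every minimizer of $E_d$, and
every $z\in A$, the spacing $\delta=\delta(z)$ satisfies
\begin{equation}\label{spacing}
N\delta^d\asymp\exp\bigg(\int_\delta^1
\frac{\Theta(z,r)-1}{1+\ln(r/\delta)}\,\frac{\D r}r\bigg)\,,
\end{equation}
with constants depending only on $A$ and $d$.
\end{theorem}

\begin{proof}
Let $N\ge\e^\pi n_0$ and put $\ell_0:=d^{-1}\ln n_0$. Since
$\rho(R_0)\asymp R_0^{-d}$, Theorem~\ref{t:density} gives
$$
NR_0^d\asymp\exp\bigg(\int_{R_0}^1
\frac{\Theta(z,r)-1}{\ell_0+\ln(r/R_0)}\,\frac{\D r}r\bigg)\,.
$$
We compare this integral with the one in (\ref{spacing}). Both integrands
are bounded, and by Lemma~\ref{l:stop} the two ranges differ by an
interval of bounded logarithmic length. On the common range the
denominators are at least one and differ by $\Oo(1)$. The integrands thus
differ by $\Oo\big((1+\ln(r/\delta))^{-2}\big)$, and the integrals differ
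by $\Oo(1)$.

Finally, let $N<\e^\pi n_0$. By (a1) the balls $B(x_j,c)$ do not cover
$A$ if $c$ is small. Then (\ref{stable}) gives $\lambda\le C$ and
$q(X)\ge c$. Hence $\delta\asymp1$, and both sides of (\ref{spacing}) are
of order one.
\end{proof}

The orders of the separation and of the covering radius follow.

\begin{theorem}\label{t:orders}
Suppose that $A$ also satisfies {\rm(b1)} and {\rm(b2)}, for instance
that it is one of the sets of Proposition~\ref{p:examples}. Then all
stable configurations satisfy
$$
q(X)\asymp N^{-1/d}(\ln N)^{(\vartheta_--1)/d}\,,\qquad
h(X)\asymp N^{-1/d}(\ln N)^{(\vartheta_+-1)/d}\,.
$$
\end{theorem}

\begin{proof}
Clearly $\inf\delta\le q(X)\le2\inf\delta$ and $h(X)\le\sup\delta$. The
open ball of radius $\delta(z)$ about $z$ contains at most one point of
$X$. By (a1), the set $A\cap B(z,\delta(z)/2)$ is not contained in any
ball of radius $c\,\delta(z)$ if $c$ is small. It thus contains a point
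at a distance at least $c\,\delta(z)$ from $X$, and so
$h(X)\asymp\sup\delta$.

Put $T:=1+\ln(1/\delta(z))$. The weight $1/(1+\ln(r/\delta))$ in
(\ref{spacing}) is at most one, and its integral against $\D r/r$ equals
$\ln T$. Since $\Theta$ is bounded, we get $|\ln N-dT|\le C+C\ln T$, and
hence $T\asymp\ln N$. Now (b2) gives
$$
c\,(\ln N)^{\vartheta_--1}\le N\delta(z)^d\le C\,(\ln N)^{\vartheta_+-1}
\qquad\text{for all }z\in A\,.
$$
By (b1) these orders are attained at any two fixed points $z_\pm$ with
$\vartheta(z_\pm)=\vartheta_\pm$.
\end{proof}

Here are some particular cases.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
A & N\,q(X)^d\asymp & N\,h(X)^d\asymp\\ \hline
\text{closed manifold} & 1 & 1\\
\text{manifold with nonempty boundary} & (\ln N)^{-1/2} & 1\\
\text{solid cube in }\R^d & (\ln N)^{-1+2^{-d}} & 1\\
\text{surface of a cube in }\R^3\;(d=2) & (\ln N)^{-1/4} & 1\\
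\text{star with $k\ge3$ arms }(d=1) & (\ln N)^{-1/2} & (\ln N)^{k/2-1}
\end{array}
$$

Without any flatness assumption the method still improves (\ref{old}) and
bounds the covering radius. The proof of the following statement, which
applies to fractals too, is given in Section~\ref{s:app}.

\begin{proposition}\label{p:ahlfors}
Let $d>0$ be real and let $A$ satisfy {\rm(a1)} only. There are
$\gamma_1,\gamma_2>0$, depending only on $A$ and $d$, such that
$$
c\,(\ln N)^{\gamma_1-1}\le N\delta(z)^d\le C\,(\ln N)^{\gamma_2-1}
$$
for all stable configurations and all $z\in A$.
\end{proposition}

\section{Charges on a needle}\label{s:needle}

Let now $A=[0,1]$ and $d=1$, so that $E_d$ is the Coulomb energy. We
label the points of a stable configuration in increasing order. Since
$U_1$ is strictly increasing on $[0,x_2)$, we have $x_1=0$. For $1<k<N$
stability implies the balance of forces,
\begin{equation}\label{forces}
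\sum_{j<k}(x_k-x_j)^{-2}=\sum_{j>k}(x_j-x_k)^{-2}.
\end{equation}
We call a sequence $0=y_1<y_2<\dots$ an \emph{equilibrium chain} if it
satisfies the same equations for all $k\ge2$.

\begin{theorem}\label{t:needle}
Uniformly for $3\le k\le N$ we have
\begin{equation}\label{needle}
x_k=\frac kN\,\sqrt{\frac{\ln k}{\ln N}}\;
\bigg(1+\Oo\Big(\frac{\ln\ln k}{\ln k}\Big)\bigg)\,.
\end{equation}
Moreover, there is exactly one equilibrium chain with
$y_k/(k\sqrt{\ln k})\to1$, and for each fixed $k$
$$
\lim_{N\to\infty}N\sqrt{\ln N}\;x_k=y_k\,.
$$
\end{theorem}

\begin{proof}
It is enough to prove (\ref{needle}) for $k$ larger than a constant,
since for the remaining $k$ it is merely an upper bound, which follows by
monotonicity and $x_k\le1$. Take $z=0$ and $R=x_k$. Then
$n(R)\ge\e^{-\pi}k\ge n_0$, and $\eta:=\ln\ell/\ell$ is small. The
indicator of $[-1,1]$ lies between two $\ell$-test functions which differ
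from it only within distance $1/\ell$ of $\pm1$. Since
$n(R)\asymp\rho(R)R$, estimate (\ref{test}) gives
$$
k=\rho(R)\,R\,(1+\Oo(\eta))\,.
$$
In particular, $n(R)\asymp k$ and $\ell=\ln k+\Oo(1)$. As
$\Theta(0,r)=\frac12$ for $r\le1$, formula (\ref{density}) reads
$\rho(R)=N(L(1)/\ell)^{1/2}(1+\Oo(\eta))$. Finally,
$\ell(1)=\ln N+\Oo(1)$, so (\ref{linear}) gives
$L(1)=(1+\Oo(\eta))\ln N$. These relations prove (\ref{needle}).

Put $y_k^N:=N\sqrt{\ln N}\,x_k$. For fixed $k$ these numbers are bounded
by (\ref{needle}), and $y^N_{k+1}-y^N_k\ge c$ by Theorem~\ref{t:orders}.
Thus any sequence $N\to\infty$ has a subsequence along which
$y_k^N\to y_k$ for all $k$. We can pass to the limit in (\ref{forces}) by
dominated convergence, since the rescaled terms are at most
$C(j-k)^{-2}$. The limit is an equilibrium chain, and it has the required
asymptotics by (\ref{needle}).

It remains to prove uniqueness. We use a comparison argument of the kind
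employed in \cite{GK} for equilibria on the whole line. Let $y,y'$ be two
such chains and suppose that $\kappa:=\sup_{k\ge2}y_k/y'_k>1$. Since
$y_k/y_k'\to1$, the supremum is attained at some $k$. The equilibrium
chain $\tilde y:=\kappa y'$ satisfies $\tilde y_k=y_k$ and
$\tilde y_j\ge y_j$ for all $j$, with strict inequality for large $j$.
When we pass from $y$ to $\tilde y$, the left-hand side of
(\ref{forces}) does not decrease, while the right-hand side strictly
decreases. This is a contradiction. Hence $y\le y'$, and by symmetry
$y=y'$.
\end{proof}

\section{Concluding remarks}

The results show that a hiatus has a strong local effect on the charges.
On a smooth loop in $\R^3$ all the distances between neighbors are of
order $1/N$. If a fixed arc is removed, however short, the charges at the
two new ends come as close as $1/(N\sqrt{\ln N})$ in order of magnitude.
The limit distribution is nevertheless uniform. By (\ref{needle}), on the
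needle the density exceeds its mean by a fixed factor only among the
first and the last $N^\gamma$ charges, with $\gamma<1$ depending on the
factor.

For $d\ge2$ a simplex can have an arbitrarily small solid angle at a
vertex. By Theorem~\ref{t:orders}, the power of the logarithm in
(\ref{old}) therefore cannot be lowered uniformly over all convex bodies,
although by Proposition~\ref{p:ahlfors} it can be lowered for each
Ahlfors regular set separately. Outward cusps violate (a1) and are not
covered by our results. We have also not computed the constants $y_k$ of
Theorem~\ref{t:needle}.

\section{Appendix: the postponed proofs}\label{s:app}

\begin{proof}[Proof of Proposition~\ref{p:examples}]
We take $\alpha=1$ and let $\Sigma$ be, respectively, the boundary, the
set of vertices, and the $(d-1)$-skeleton. In each case $A$ is a finite
union of bi-Lipschitz images of a $d$-simplex, which gives (a1). The set
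$\Sigma\cap B(x,2R)$ can be covered by $C(R/r)^{d-1}$ balls of radius
$r$, which gives (a2). Note that (a3) needs to be checked only for
$r\le cR$.

(i) For small $r$, the part of $A$ within distance $2r$ of $x$ is the
image of a piece of $\R^d$, or of a half-space, under a map which
distorts distances by a factor $1+\Oo(r)$. Hence
$\frac12-Cr\le\Theta(x,r)\le1+Cr$. Moreover, $\Theta(x,r)=1+\Oo(r)$ if
$\dist(x,\Sigma)\ge2r$, and $\Theta(x,r)=\frac12+\Oo(r)$ if $x\in\Sigma$.
This proves (a3), (b1) and (b2).

(ii) Let $D$ be the distance from $x$ to the nearest vertex and let $k$
be the degree of that vertex. Since the angles are nonzero, $B(x,r)$
meets only one arc for $r\le cD$, and then $\Theta(x,r)=1+\Oo(r)$. For
$D\le r\le c$ we compare $B(x,r)$ with the balls of radii $r\pm D$ about
the vertex and get $\Theta(x,r)=k/2+\Oo(r+D/r)$. The remaining radii form
a set of bounded logarithmic length, so (a3), (b1) and (b2) follow.

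(iii) Let $A_k$ be the $k$-skeleton and $D_k(x):=\dist(x,A_k)$, with
$D_{-1}:=1$. Thus $0=D_d\le\dots\le D_0\le D_{-1}$. As the complex is
finite, there is $c>0$ such that for $y\in A_k$ the set $A$ coincides in
$B(y,cD_{k-1}(y))$ with its tangent cone at $y$. Hence
$\Theta(y,r)=\vartheta(y)$ for $0<r\le cD_{k-1}(y)$, and $\vartheta$ is
constant on each open simplex. This gives (a3) and (b1).

Now let $x\in A$, fix a large $M$, and suppose that
$MD_k(x)\le r\le D_{k-1}(x)/M$. The point $y\in A_k$ nearest to $x$
satisfies $cD_{k-1}(y)\ge2r$. Comparison with the balls
$B(y,r\pm D_k(x))$ gives $\Theta(x,r)=\vartheta(y)+\Oo(D_k(x)/r)$, so
this range contributes $\Oo(1)$ to the integral in (b2). All other radii
lie in the intervals $[D_k(x)/M,MD_k(x)]$, $-1\le k<d$, whose logarithmic
lengths are bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ahlfors}]
We repeat the proof of Lemma~\ref{l:balance} with $\Sigma=\emptyset$ and
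$\alpha=1$, so that $A'=A$ and $g=1$. Then (\ref{thin}) is trivial, and
we use (\ref{theta1}) in place of (\ref{flat}) and (\ref{barriers}).
Nothing else in that proof depends on (a2), on (a3), or on $d$ being an
integer. Step~2 with $\psi=w$ gives
$$
u\le\theta_+\rho\,\ell+C_\Lambda\rho\ln\ell\,.
$$
In Step~3 we now have
$\langle f\sigma,f\mu\rangle_r\ge\theta_-n-C_\Lambda n/\ell$ and
$\langle f\sigma,f\sigma\rangle_r\le\theta_+\sigma(w)+C/\ell$. Using
(\ref{square}) with $\rho\,\theta_-/\theta_+$ in place of $\rho$, we get
$$
u\ge\frac{\theta_-^2}{\theta_+}\,\rho\,\ell-C_\Lambda\rho\ln\ell\,.
$$
Hence $u\asymp\rho\,\ell$ with constants independent of $\Lambda$,
provided that $\ell$ is large enough in terms of $\Lambda$.

Section~\ref{s:regularity} used Lemma~\ref{l:balance} only through
(\ref{rough}), and the values $\frac12$ and $2$ there can be replaced by
any constants independent of $\Lambda$. Thus, for suitable $\Lambda$ and
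$n_0$, we have $n^*\le\Lambda n$ and $u\asymp\rho\,\ell$ on $[R_0,1]$,
and Lemmas~\ref{l:linear} and \ref{l:stop} remain valid. Taking $R=R_0$
we obtain from (\ref{ode})
$$
\frac{\gamma_1}{L(r)}\le\frac{ru'(r)}{u(r)}\le\frac{\gamma_2}{L(r)}\,,
\qquad R_0\le r\le1\,,
$$
for some $\gamma_1,\gamma_2>0$. Since $L(R_0)\asymp1$ and
$L(1)\asymp\ln N$, integration gives
$c(\ln N)^{\gamma_1}\le u(1)/u(R_0)\le C(\ln N)^{\gamma_2}$. The claim
follows because $u(1)\asymp N\ln N$ and $u(R_0)\asymp\delta(z)^{-d}$.
Bounded values of $N$ are handled as in the proof of
Theorem~\ref{t:spacing}.
\end{proof}

\begin{thebibliography}{MMRS}
\setlength{\itemsep}{-2pt}

\bibitem[BHS08]{BHS08}
S.V.~Borodachov, D.P.~Hardin, E.B.~Saff: Asymptotics for discrete
weighted minimal Riesz energy problems on rectifiable sets, \emph{Trans.
Amer. Math. Soc.} {\bf 360} (2008), 1559--1580.

\bibitem[BHS19]{BHS19}
S.V.~Borodachov, D.P.~Hardin, E.B.~Saff: \emph{Discrete Energy on
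Rectifiable Sets}, Springer, New York 2019.

\bibitem[BT]{BT}
J.F.~Brasche, A.~Teta: Spectral analysis and scattering theory for
Schr\"odinger operators with an interaction supported by a regular curve,
in \emph{Ideas and Methods in Quantum and Statistical Physics}, Cambridge
Univ. Press 1992, pp.~197--211.

\bibitem[BG]{BG}
J.S.~Brauchart, P.J.~Grabner: Distributing many points on spheres:
minimal energy and designs, \emph{J. Complexity} {\bf 31} (2015),
293--326.

\bibitem[BrHS]{BrHS}
J.S.~Brauchart, D.P.~Hardin, E.B.~Saff: The next-order term for optimal
Riesz and logarithmic energy asymptotics on the sphere, \emph{Contemp.
Math.} {\bf 578} (2012), 31--61.

\bibitem[Da]{Da}
B.E.J.~Dahlberg: On the distribution of Fekete points, \emph{Duke Math.
J.} {\bf 45} (1978), 537--542.

\bibitem[DS]{DS}
P.D.~Dragnev, E.B.~Saff: Riesz spherical potentials with external fields
and minimal energy points separation, \emph{Potential Anal.} {\bf 26}
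(2007), 139--162.

\bibitem[EK]{EK}
P.~Exner, S.~Kondej: Hiatus perturbation for a singular Schr\"odinger
operator with an interaction supported by a curve in $\R^3$, \emph{J.
Math. Phys.} {\bf 49} (2008), 032111.

\bibitem[GK]{GK}
A.~Georgakopoulos, M.N.~Kolountzakis: On particles in equilibrium on the
real line, \emph{Proc. Amer. Math. Soc.} {\bf 145} (2017), 3501--3511.

\bibitem[GS]{GS}
M.~G\"otz, E.B.~Saff: Note on $d$-extremal configurations for the sphere
in $\R^{d+1}$, in \emph{Recent Progress in Multivariate Approximation},
Birkh\"auser, Basel 2001, pp.~159--162.

\bibitem[GL]{GL}
D.J.~Griffiths, Y.~Li: Charge density on a conducting needle, \emph{Amer.
J. Phys.} {\bf 64} (1996), 706--714.

\bibitem[HRSV]{HRSV}
D.P.~Hardin, A.~Reznikov, E.B.~Saff, A.~Volberg: Local properties of
Riesz minimal energy configurations and equilibrium measures, \emph{Int.
Math. Res. Not.} (2019), 5066--5086; \texttt{arXiv:1707.03926}.

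\bibitem[HS]{HS}
D.P.~Hardin, E.B.~Saff: Minimal Riesz energy point configurations for
rectifiable $d$-dimensional manifolds, \emph{Adv. Math.} {\bf 193}
(2005), 174--204.

\bibitem[HSW]{HSW}
D.P.~Hardin, E.B.~Saff, J.T.~Whitehouse: Quasi-uniformity of minimal
weighted energy points on compact metric spaces, \emph{J. Complexity}
{\bf 28} (2012), 177--191.

\bibitem[HLS]{HLS}
V.~Hern\'andez-Santamar\'{\i}a, L.F.~L\'opez R\'{\i}os, A.~Salda\~na:
Optimal boundary regularity and a Hopf-type lemma for Dirichlet problems
involving the logarithmic Laplacian, \emph{Discrete Contin. Dyn. Syst.}
{\bf 45} (2025), 1--36.

\bibitem[Ja]{Ja}
J.D.~Jackson: Charge density on thin straight wire, revisited,
\emph{Amer. J. Phys.} {\bf 68} (2000), 789--799.

\bibitem[KS]{KS}
A.B.J.~Kuijlaars, E.B.~Saff: Asymptotics for minimal discrete energy on
the sphere, \emph{Trans. Amer. Math. Soc.} {\bf 350} (1998), 523--538.

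\bibitem[KSS]{KSS}
A.B.J.~Kuijlaars, E.B.~Saff, X.~Sun: On separation of minimal Riesz
energy points on spheres in Euclidean spaces, \emph{J. Comput. Appl.
Math.} {\bf 199} (2007), 172--180.

\bibitem[La]{La}
G.F.~Lawler: \emph{Intersections of Random Walks}, Birkh\"auser, Boston
1991.

\bibitem[MMRS]{MMRS}
A.~Mart\'{\i}nez-Finkelshtein, V.~Maymeskul, E.A.~Rakhmanov, E.B.~Saff:
Asymptotics for minimal discrete Riesz energy on curves in $\R^d$,
\emph{Canad. J. Math.} {\bf 56} (2004), 529--552.

\bibitem[RS]{RS}
S.~Rota Nodari, S.~Serfaty: Renormalized energy equidistribution and
local charge balance in 2D Coulomb systems, \emph{Int. Math. Res. Not.}
(2015), 3035--3093.

\end{thebibliography}
\end{document}
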